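\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\hc}{\operatorname{hc}_\ell}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\begin{document}

\title{Counting Hamilton $\ell$-cycles in dense hypergraphs\\ up to a constant factor}
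\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1\le\ell<k$. We determine, up to a constant factor, the number of Hamilton $\ell$-cycles in every large $n$-vertex $k$-graph whose minimum codegree exceeds the threshold for such a cycle by $\Omega(n)$. In particular, if $(k-\ell)\mid n$ and the minimum codegree is $\delta n$, then this number is at least a constant times the expected number in the binomial random $k$-graph with edge probability $\delta$, which is best possible. This answers a question of Ferber, Krivelevich and Sudakov in all remaining cases. The best previous lower bounds were smaller by a factor of $e^{O(n)}$ when $\delta\le 1/2$, and by a factor of $e^{o(n)}$ when $\delta>1/2$.
\end{abstract}

\section{Introduction}
By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph with $n\ge3$ vertices. In fact it forces a great many. S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} found $c^nn!$ of them in 2003. In 2009, Cuckler and Kahn~\cite{CK1,CK2} expressed their number, up to a factor of $e^{o(n)}$, through an entropy maximisation problem. They deduced that minimum degree $\delta n\ge n/2$ gives at least $(\delta-o(1))^nn!$ Hamilton cycles, as in a random graph of density $\delta$.

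Here we prove versions of both results of Cuckler and Kahn for Hamilton $\ell$-cycles in hypergraphs (Theorems~\ref{thm:main} and~\ref{thm:formula}). They hold under an asymptotically optimal codegree condition, and a constant replaces the factor $e^{o(n)}$.

The method is easiest to describe for graphs. Suppose that we have built part of a Hamilton cycle and that $N$ vertices are unused. We weight these vertices so that an associated random walk visits them all equally often. The weights give a prediction for the number of ways to finish the cycle. We compare it with the sum of the predictions over all extensions of our path by $M\approx N^{1/4}$ vertices. Two corrections of relative size $O(M/N)$ appear, one because the walk may repeat a vertex and one because the weights change when vertices are used up. These cancel, and leave a relative error of $O(1/N)$, whose sum over the whole process is bounded. Separately, we show that the prediction is at least what it would be in a random graph. This uses a fixed point argument which, for hypergraphs, works all the way down to the existence threshold.

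\subsection{Dirac-type problems for $\ell$-cycles}
Let $H$ be a $k$-uniform hypergraph, or $k$-graph. The \emph{codegree} of a set of $k-1$ vertices is the number of edges containing it, and $\delta(H)$ is the minimum codegree. Let $1\le\ell<k$, and suppose that $k-\ell$ divides $n=|V(H)|$. A \emph{Hamilton $\ell$-cycle} is a subgraph of $H$ whose edges, for some ordering $v_1,\dots,v_n$ of $V(H)$, are the sets $\{v_{i+1},\dots,v_{i+k}\}$ with $(k-\ell)\mid i$, where indices are taken modulo $n$. It is \emph{tight} if $\ell=k-1$. Set
\[
\delta_{k,\ell}=\begin{cases}\dfrac12&\text{if }(k-\ell)\mid k,\\[2mm]
\dfrac1{\lceil\frac k{k-\ell}\rceil(k-\ell)}&\text{if }(k-\ell)\nmid k.\end{cases}
\]
The first case of the following theorem is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and the second to K\"uhn, Mycroft and Osthus~\cite{KMO}. In neither case can $\delta_{k,\ell}$ be lowered.

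\begin{theorem}
Let $1\le\ell<k$ and $\gamma>0$, and let $n$ be a sufficiently large multiple of $k-\ell$. Then every $n$-vertex $k$-graph $H$ with $\delta(H)\ge(\delta_{k,\ell}+\gamma)n$ has a Hamilton $\ell$-cycle.
\end{theorem}

\subsection{Counting $\ell$-cycles}
Write $\hc(H)$ for the number of Hamilton $\ell$-cycles in $H$. Its expectation in the binomial random $k$-graph with edge probability $p$ is
\[
\Psi_{k,\ell}(n,p)=p^{n/(k-\ell)}\hc(K_n^{(k)}).
\]
Ferber, Krivelevich and Sudakov~\cite{FKS} asked whether, for every fixed $\delta>\delta_{k,\ell}$, the condition $\delta(H)\ge\delta n$ implies
\begin{equation}\label{eq:FKS}
\hc(H)\ge e^{-o(n)}\Psi_{k,\ell}(n,\delta),
\end{equation}
and proved this for $\delta>1/2$ and $\ell<k/2$. For $\delta>1/2$ and any $\ell$, Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} obtained~\eqref{eq:FKS} with $O(n)$ in place of $o(n)$. Still for $\delta>1/2$, the bound~\eqref{eq:FKS} itself was proved by Ferber, Hardiman and Mond~\cite{FHM} for $\ell\le k-2$, and recently by Joos and Xie~\cite{JX} for tight cycles.

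When $(k-\ell)\nmid k$ we have $\delta_{k,\ell}\le1/4$, and these results leave open the range $\delta_{k,\ell}<\delta\le1/2$. The best bound we know of there is $\exp(n\log n-O(n))$, due to Montgomery and Pavez-Sign\'e~\cite{MP} (see also Kelly, M\"uyesser and Pokrovskiy~\cite{KMP}). Our main result proves~\eqref{eq:FKS} for every $\delta>\delta_{k,\ell}$, with a constant in place of $e^{-o(n)}$, and shows when this bound is attained.

\begin{theorem}\label{thm:main}
For each $1\le\ell<k$ and $\gamma>0$, there are $c,C,n_0>0$ with the following property. Let $n\ge n_0$ be divisible by $k-\ell$. Let $H$ be an $n$-vertex $k$-graph with minimum codegree $\delta n\ge(\delta_{k,\ell}+\gamma)n$ and average codegree $\delta n+t$. Then
\[
c\,e^{ct}\,\Psi_{k,\ell}(n,\delta)\le\hc(H)\le C\,e^{Ct}\,\Psi_{k,\ell}(n,\delta).
\]
In particular, $H$ has at least $c\,\Psi_{k,\ell}(n,\delta)$ Hamilton $\ell$-cycles.
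\end{theorem}

Given $A\subseteq\mathbb Z_n$, the $k$-subsets of $\mathbb Z_n$ with sum in $A$ form a $k$-graph with all codegrees between $|A|-k+1$ and $|A|$. Hence, for each fixed $\delta\in(\delta_{k,\ell},1)$, the minimum of $\hc(H)$ subject to $\delta(H)\ge\delta n$ is $\Theta(\Psi_{k,\ell}(n,\delta))$. Moreover, this order of magnitude is attained precisely when the average codegree is $\delta n+O(1)$.

We deduce Theorem~\ref{thm:main} from an estimate for each individual $k$-graph. Let $V=V(H)$. For $\be\in V^k$, set $W(\be)=1$ if the entries of $\be$ form an edge or are not all distinct, and $W(\be)=0$ otherwise. For tuples $\bx,\by$, let $\bx\by$ be their concatenation, and let $\bx*\by$ consist of the last $\ell$ entries of $\bx\by$. For a vector $\nu=(\nu_v)_{v\in V}$, let $\nu(\by)=\prod_i\nu_{y_i}$, and define a $V^\ell\times V^\ell$ matrix $A_\nu$ by
\[
(A_\nu g)(\bx)=\sum_{\by\in V^{k-\ell}}W(\bx\by)\,\nu(\by)\,g(\bx*\by).
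\]
For non-negative $\nu$, let $\lambda(\nu)$ be the spectral radius of $A_\nu$. The \emph{effective density} of $H$ is
\[
p_\ell(H)=\inf\Big\{\lambda(\nu):\nu\in\mathbb R_{>0}^V,\ \prod_{v\in V}(n\nu_v)=1\Big\}.
\]

\begin{theorem}\label{thm:formula}
For each $1\le\ell<k$ and $\gamma>0$, there are $c,C,n_0>0$ with the following property. If $n\ge n_0$ is divisible by $k-\ell$ and $H$ is an $n$-vertex $k$-graph with $\delta(H)\ge(\delta_{k,\ell}+\gamma)n$, then
\[
c\,\Psi_{k,\ell}(n,p_\ell(H))\le\hc(H)\le C\,\Psi_{k,\ell}(n,p_\ell(H)).
\]
\end{theorem}

The closest earlier estimates have an error factor of $e^{o(n)}$. Besides that of Cuckler and Kahn for graphs (which, unlike ours, allows $\gamma=0$), they are the estimate of Kwan, Safavi and Wang~\cite{KSW} for perfect matchings in hypergraphs, and the entropy lower bound of Joos and Xie~\cite{JX} for Hamilton $\ell$-cycles when $\delta>1/2$. Building the cycle from short random walks, with new weights for each walk, is an idea from~\cite{CK2} which was developed for hypergraphs in~\cite{GGJKO,JX}. Our weights are an analogue of the doubly stochastic scaling of a matrix, and Theorem~\ref{thm:formula} may be compared with McCullagh's approximation of the permanent~\cite{McC}.

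\section{Proofs}
Fix $k,\ell,\gamma$ and $H$ as in Theorem~\ref{thm:formula}, and write $s=k-\ell$ and $\delta_*=\delta_{k,\ell}$. All implicit constants depend only on $k$ and $\gamma$, as do the meaning of `large' and the small constant $c>0$, which may change between occurrences. For non-negative quantities, $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. The norm $\|\cdot\|$ of a matrix is its largest absolute row sum. We write $(U)_j$ for the set of $j$-tuples of distinct elements of $U$, and treat tuples as sets in expressions such as $U\setminus\by$.

A sequence $v_1\dots v_{\ell+js}$ is a \emph{walk} if $W(v_{is+1},\dots,v_{is+k})=1$ for each $0\le i<j$. A walk without repeated vertices is an \emph{$\ell$-path}, and its \emph{ends} are its first and last $\ell$-tuples. A \emph{weighting} of $U\subseteq V$ is a vector which is positive on $U$ and zero elsewhere. For a probability vector $m$ and $\bz\in V^{k-1}$, let
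\[
d_m(\bz)=\sum_vW(\bz v)m_v.
\]
We write $d_U$ for $d_m$ when $m$ is uniform on $U$. Note that $W$ is symmetric, and that $d_V(\bz)\ge\delta(H)/n$ for every $\bz\in V^{k-1}$.

\subsection{Our main entropy lemma}
To bound $p_\ell(H)$ from below, we construct a stationary random walk which has high entropy and visits each vertex with a prescribed frequency. An edge of the walk is made by sampling $k-1$ vertices independently and adding a random neighbour. The neighbour may be biased towards some vertices, so we bias the other $k-1$ choices away from them. The threshold $\delta_*$ leaves enough room to do this. Maclaurin's inequality then shows that the entropy lost to the bias is recovered by putting the neighbour in a random position.

\begin{lemma}\label{lem:entropy}
Let $m$ be a probability vector with support $U$, and suppose that $d_m(\bz)\ge\delta\ge\delta_*+\gamma/4$ for all $\bz\in U^{k-1}$. Let $\bar d=\sum_{\bz}m(\bz)d_m(\bz)$. Then there are random tuples $\bX\in U^\ell$ and $\bY\in U^s$ for which the laws $\pi$ of $\bX$ and $\mu$ of $\bX\bY$ satisfy the following.
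\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} $\mu(\be)=O(W(\be)m(\be))$ for each $\be\in U^k$.
\item\label{A2} $\bX*\bY$ has law $\pi$.
\item\label{A3} $\sum_{i\in[s]}\P(Y_i=v)=sm_v$ for each $v\in U$.
\item\label{A4} $\E\log\dfrac{\pi(\bX)m(\bY)}{\mu(\bX\bY)}\ge\log\delta+c(\bar d-\delta)$.
\end{enumerate}
Furthermore, every weighting $\nu$ of $U$ satisfies
\begin{equation}\label{eq:var}
\log\lambda(\nu)\ge\log\delta+c(\bar d-\delta)+s\sum_{v\in U}m_v\log\frac{\nu_v}{m_v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\lceil k/s\rceil\ge2$, $r=k-(b-1)s\in[s]$ and $K=bs$, and note that $\delta_*\ge1/K$. Let $I$ be the set of $i\in[k]$ which are congruent modulo $s$ to one of $1,\dots,r$, and let $a=|I|=br$. Then $k\in I$, and exactly $r$ of the last $s$ elements of $[k]$ are in $I$.

For $\rho\in\mathbb R_{\ge0}^U$ with $\sum_vm_v\rho_v=1$, define $\tau=\tau(\rho)$ by
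\[
\tau_v=\sum_{\bz\in U^{k-1}}m(\bz)\rho(\bz)\frac{W(\bz v)}{d_m(\bz)}.
\]
Then $\sum_vm_v\tau_v=1$ and $0\le\tau_v\le1/\delta\le K-c$. Thus $\rho\mapsto(K\one-\tau)/(K-1)$ maps the compact convex set of such vectors $\rho$ continuously into itself. By Brouwer's fixed point theorem, we can choose $\rho$ with
\begin{equation}\label{eq:fixed}
(K-1)\rho_v+\tau_v=K\qquad\text{for each }v\in U.
\end{equation}
In particular, $c\le\rho_v\le2$.

Choose $i\in I$ uniformly at random. Choose the vertices $e_j$, $j\in[k]\setminus\{i\}$, independently with law $(m_v\rho_v)_v$, and call the tuple they form $\be_{-i}$. Then let $e_i=v$ with probability $W(\be_{-i}v)m_v/d_m(\be_{-i})$. Setting $\bX\bY=\be$, we have
\begin{equation}\label{eq:mu}
\mu(\be)=W(\be)m(\be)\cdot\frac1a\sum_{i\in I}\frac{\rho(\be_{-i})}{d_m(\be_{-i})},
\end{equation}
so~\ref{A1} holds. The law $\mu$ is invariant under permutations of $[k]$ which preserve $I$. The map $j\mapsto j+s$ on $[\ell]$ extends to such a permutation, which gives~\ref{A2}. The probability that $e_j=v$ is $m_v((a-1)\rho_v+\tau_v)/a$ if $j\in I$, and $m_v\rho_v$ otherwise. Therefore~\ref{A3} follows from
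\[
\frac ra\big((a-1)\rho_v+\tau_v\big)+(s-r)\rho_v=\frac{(K-1)\rho_v+\tau_v}{b}\overset{\eqref{eq:fixed}}{=}s.
\]

For~\ref{A4}, we use $1/d_m(\be_{-i})\le1/\delta$ in~\eqref{eq:mu} for $i\ne k$. For $i=k$ we use that $\delta/d\le1-(d-\delta)$ when $\delta\le d\le1$. As each $\rho(\be_{-i})\asymp1$, this gives
\[
\frac{\mu(\be)}{m(\be)}\le\frac{e^{-c(d_m(\be_{-k})-\delta)}}{\delta}\cdot\frac1a\sum_{i\in I}\rho(\be_{-i})
\le\frac{e^{-c(d_m(\be_{-k})-\delta)}}{\delta}\Big(\frac1a\sum_{i\in I}\rho_{e_i}\Big)^{a-1}\prod_{j\notin I}\rho_{e_j},
\]
where the second step is Maclaurin's inequality. Considering only the case in which position $k$ is chosen shows that $\E[d_m(\be_{-k})-\delta]\ge c(\bar d-\delta)$. Also, $\pi'(\bx)=m(\bx)\prod_{j\in[\ell]\setminus I}\rho_{x_j}$ is a probability distribution, so $\E\log\pi(\bX)\ge\E\log\pi'(\bX)$. Using $\log x\le x-1$, we obtain
\begin{equation}\label{eq:ent}
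\E\log\frac{\pi(\bX)m(\bY)}{\mu(\bX\bY)}\ge\log\delta+c(\bar d-\delta)-\sum_{j>\ell,\,j\notin I}(\E\rho_{e_j}-1)-\frac{a-1}{a}\sum_{i\in I}(\E\rho_{e_i}-1).
\end{equation}
Let $\sigma=\sum_vm_v\rho_v^2-1\ge0$. For $j\notin I$ we have $\E\rho_{e_j}=1+\sigma$. By~\ref{A3}, it follows that $\E\rho_{e_i}=1-(s-r)\sigma/r$ for $i\in I$. The last two terms of~\eqref{eq:ent} therefore contribute
\[
(s-r)\sigma\Big(\frac{a-1}{r}-1\Big),
\]
which is non-negative as $a-1\ge2r-1\ge r$. This proves~\ref{A4}.

Finally, consider the Markov chain in which $\bX_1$ has law $\pi$, we choose $\bY_i=\by$ with probability $\mu(\bX_i\by)/\pi(\bX_i)$, and $\bX_{i+1}=\bX_i*\bY_i$. It is stationary by~\ref{A2}, and produces a walk by~\ref{A1}. By Jensen's inequality,
\[
\|A_\nu^j\|\ge\E\prod_{i\in[j]}\frac{\pi(\bX_i)\nu(\bY_i)}{\mu(\bX_i\bY_i)}\ge\exp\Big(j\,\E\log\frac{\pi(\bX)\nu(\bY)}{\mu(\bX\bY)}\Big).
\]
As $\|A_\nu^j\|^{1/j}\to\lambda(\nu)$, the bound~\eqref{eq:var} follows from~\ref{A3} and~\ref{A4}.
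\end{proof}

This already reduces our main result to Theorem~\ref{thm:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:formula}]
It suffices to show that
\[
ct/n\le\log(p_\ell(H)/\delta)\le O((t+1)/n).
\]
Let $m$ be uniform on $V$, so that $t/n\le\bar d-\delta\le(t+O(1))/n$. The lower bound is then immediate from~\eqref{eq:var}.

For the upper bound, let $\phi$ be a probability vector with $\phi A_m=\lambda(m)\phi$, and note that $\lambda(m)\ge p_\ell(H)\ge\delta$. The entries of $A_m^\ell$ are at most $n^{-\ell}$, so those of $\phi$ are at most $(\delta n)^{-\ell}$. The entries of $A_m\one$ are at least $\delta$ and have mean $\bar d$. Hence
\[
p_\ell(H)-\delta\le\lambda(m)-\delta=\sum_{\bx}\phi(\bx)\big((A_m\one)(\bx)-\delta\big)\le\delta^{-\ell}(\bar d-\delta).\qedhere
\]
\end{proof}

\subsection{Balanced weightings}
The only result on Hamiltonicity that we need is the following lemma of Montgomery and Pavez-Sign\'e, which builds on~\cite{GGJKO,KMO}.\footnote{The divisibility condition is misprinted as $\nmid$ in the arXiv version of~\cite{MP}.}

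\begin{lemma}[{\cite[Lemma~2.6]{MP}}]\label{lem:ham}
Let $\gamma'>0$, and let $n'$ be sufficiently large in terms of $k$ and $\gamma'$, with $s\mid(n'-\ell)$. In any $n'$-vertex $k$-graph with minimum codegree at least $(\delta_*+\gamma')n'$, any two disjoint $\ell$-tuples of distinct vertices are the ends of a spanning $\ell$-path.
\end{lemma}

By sampling, this gives many short connecting walks.

\begin{lemma}\label{lem:connect}
There is an integer $L=O(1)$ for which the following holds. Let $\emptyset\neq U\subseteq T\subseteq V$ satisfy $d_U\ge\delta_*+\gamma/4$ on $T^{k-1}$, and let $\bx,\bx'\in T^\ell$. If $\bu\in U^{Ls-\ell}$ is uniformly random, then $\bx\bu\bx'$ is a walk with probability at least $c$.
\end{lemma}

\begin{proof}
Form a $k$-graph on the $Ls+\ell$ positions of $\bx\bu\bx'$, in which $k$ positions are an edge if $W=1$ on their entries. Condition on the entries in some $k-1$ positions. By Hoeffding's inequality, these positions have codegree at least $(\delta_*+\gamma/8)(Ls+\ell)$ with probability at least $1-e^{-cL}$, for large $L$. Thus we can fix $L$ so that, with probability at least $1/2$, Lemma~\ref{lem:ham} applies and some rearrangement $\bu'$ of $\bu$ makes $\bx\bu'\bx'$ a walk. Each fixed rearrangement has the same law as $\bu$, so we may take $c=1/(2(Ls)!)$.
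\end{proof}

In the next definition, $U$ will be the set of unused vertices, and $T$ will also contain the ends of our path.

\begin{definition}
A pair $(U,T)$ with $\emptyset\ne U\subseteq T\subseteq V$ is \emph{good} if $d_U\ge\delta_*+\gamma/2$ on $T^{k-1}$.
\end{definition}

Let $(U,T)$ be good and let $N=|U|$. For $\nu\in\mathbb C^U$, extended by zero, we regard $A_\nu$ as a $T^\ell\times T^\ell$ matrix. The columns of $A_\nu^\ell$ outside $U^\ell$ vanish, and the non-zero eigenvalues of $A_\nu$ are those of its $U^\ell\times U^\ell$ block. If $\nu$ is a weighting of $U$, then all the columns of $A_\nu^L$ in $U^\ell$ are positive, by Lemma~\ref{lem:connect}. By the Perron--Frobenius theorem, $\lambda(\nu)$ is then a simple eigenvalue, strictly larger in modulus than the others, and has the positive eigenvector
\begin{equation}\label{eq:psi}
\psi_\nu=\lim_{j\to\infty}\lambda(\nu)^{-j}A_\nu^j\one.
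\end{equation}
Both $\lambda(\nu)$ and $\psi_\nu(\bx)$ are analytic in $\nu$, and do not depend on the choice of $T$.

Let $\Lambda=\lambda^{1/s}$, and write $\Lambda_v$ and $\Lambda_{uv}$ for its partial derivatives. As functions of $\nu$, $\Lambda$ is homogeneous of degree $1$, while $\Lambda_v$ and $\psi_\nu$ are homogeneous of degree $0$. In particular,
\begin{equation}\label{eq:euler}
\sum_v\nu_v\Lambda_v=\Lambda\qquad\text{and}\qquad\sum_v\nu_v\Lambda_{uv}=0.
\end{equation}
Let $p(U)$ be the infimum of $\lambda(\nu)$ over the weightings of $U$ with $\prod_{v\in U}(N\nu_v)=1$, so that $p(V)=p_\ell(H)$. Say that a weighting $\nu$ of $U$ is \emph{balanced} if $\nu_v\Lambda_v(\nu)=1/N$ for every $v\in U$.

We need bounds on derivatives which do not depend on $N$, and for this we use the following standard fact. Its first part is Cauchy's estimate. Its second part follows from the contraction mapping proof of the inverse function theorem, as Cauchy's estimate bounds the norm of the second derivative of $G$.

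\begin{fact}\label{fact}
Let $\mathcal B$ be an open ball of radius $r$ with a real centre $x$ in $(\mathbb C^N,\|\cdot\|_1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F:\mathcal B\to\mathbb C$ is holomorphic and $|F|\le C$, then, within distance $r/2$ of $x$, the partial derivatives of $F$ of order at most $3$ are bounded in terms of $r$ and $C$ alone.
\item Suppose that $G:\mathcal B\to\mathbb C^N$ is holomorphic, $\|G\|_1\le C$, and $G'(x)$ has an inverse with $\ell^1$ operator norm at most $C$. Then $G$ has a holomorphic local inverse, taking $G(x)$ to $x$, on a ball around $G(x)$ whose radius depends only on $r$ and $C$. If $G$ maps real vectors to real vectors, then so does this inverse.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:balanced}
Let $(U,T)$ be good and let $N=|U|$. Then $U$ has a unique balanced weighting $\nu$, and the following hold.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
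\item\label{B1} $\lambda(\nu)=1$, $\ \delta_*\le p(U)\le1$, and $p(U)^{N/s}=\prod_{v\in U}(N\nu_v)^{-1}=\prod_{v\in U}\Lambda_v(\nu)$.
\item\label{B2} $\nu_v\asymp1/N$ for each $v\in U$, and $\psi_\nu(\bx)\asymp1$ for each $\bx\in T^\ell$.
\item\label{B3} $\lambda$, $\Lambda$ and $\psi$ extend holomorphically to $\{\nu'\in\mathbb C^U:\|\nu'-\nu\|_1<c\}$. On this ball, $\lambda(\nu')$ is the eigenvalue of $A_{\nu'}$ of largest modulus, $|\lambda(\nu')-1|\le1/4$, \eqref{eq:psi} holds, and $\|\lambda(\nu')^{-j}A_{\nu'}^j\|=O(1)$ for all $j\ge0$.
\item\label{B4} The matrix $\Gamma=(\nu_u\nu_v\Lambda_{uv}(\nu))_{u,v\in U}$ has entries $O(N^{-2})$. The matrix $S=\Id/N+\Gamma$ is positive definite, and $\|S^{-1}\|=O(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be uniform on $U$. For $f\in\mathbb R^U$, let $\bar f=\frac1N\sum_vf_v$.

\emph{Existence and~\ref{B1}.} By~\eqref{eq:var}, we have $\delta_*\le p(U)\le\lambda(m)\le1$. For any weighting $\nu$ of $U$, we may also apply~\eqref{eq:var} with the probability vector $m'=(1-\frac\gamma4)m+\frac\gamma4\nu/\|\nu\|_1$. As $\sum_vm'_v\log(\nu_v/m'_v)$ is concave in $m'$, we get
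\begin{equation}\label{eq:coercive}
\log\Lambda(\nu)\ge\frac{\log\delta_*}{s}+\Big(1-\frac\gamma4\Big)\frac1N\sum_{v\in U}\log(N\nu_v)+\frac\gamma4\log\|\nu\|_1.
\end{equation}
Hence the weightings with $\prod_v(N\nu_v)=1$ and $\lambda(\nu)\le1$ form a compact set, and the infimum $p(U)$ is attained. At a minimiser, $\nu_v\Lambda_v$ does not depend on $v$, by Lagrange multipliers. Let $\nu$ be the multiple of a minimiser with $\Lambda(\nu)=1$. It is balanced by~\eqref{eq:euler}, and~\ref{B1} follows by homogeneity.

\emph{Proof of~\ref{B2}.} By~\ref{B1}, the numbers $\log(N\nu_v)$ have non-negative mean, so~\eqref{eq:coercive} gives $\|\nu\|_1=O(1)$. Their positive parts have mean at most $\|\nu\|_1$, and hence so do their negative parts. By Markov's inequality, there is $U^*\subseteq U$ with $|U^*|\ge(1-\gamma/4)N$ on which $\nu_v\ge c/N$. Applying Lemma~\ref{lem:connect} to $U^*$ for the lower bound, we find that
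\begin{equation}\label{eq:doeblin}
\|\nu\|_1\asymp1\qquad\text{and}\qquad A_\nu^L(\bx,\bx')\asymp\nu(\bx')\quad\text{for all }\bx,\bx'\in T^\ell.
\end{equation}
As $\psi_\nu=A_\nu^L\psi_\nu$, the entries of $\psi_\nu$ are within a constant factor of each other. Thus $A_\nu^j\one\asymp A_\nu^j\psi_\nu/\max\psi_\nu\asymp\one$ for all $j$, and so $\psi_\nu\asymp\one$.

Consider the Markov chain on $T^\ell$ which, from $\bx$, picks $\by\in U^s$ with probability
\begin{equation}\label{eq:chain}
P_\nu(\bx,\by)=\frac{W(\bx\by)\nu(\by)\psi_\nu(\bx*\by)}{\lambda(\nu)\psi_\nu(\bx)}
\end{equation}
and moves to $\bx*\by$. By~\eqref{eq:doeblin}, its $L$-step transition probabilities to $\bx'$ are $\asymp\nu(\bx')$, and hence so is the stationary probability of $\bx'$. Let $(\bX,\bY)$ be one step of the stationary chain, so that $\P(\bX\bY=\be)\asymp W(\be)\nu(\be)$.

Given $f\in\mathbb R^U$, let $\nu^\theta=(\nu_ve^{\theta f_v})_v$. When $W(\bx\by)=1$, the derivative of $\log P_{\nu^\theta}(\bx,\by)$ at $\theta=0$ is
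\[
D(\bx,\by)=\sum_{i\in[s]}f_{y_i}-s\bar f+g(\bx*\by)-g(\bx),
\]
where $g$ is the derivative of $\log\psi_{\nu^\theta}$, and we have used that $\nu$ is balanced. Differentiate the identity $\sum_{\by}P_{\nu^\theta}(\bx,\by)=1$ once and twice at $0$, and average over $\bx$ according to the law of $\bX$. The second derivatives of $\log\psi_{\nu^\theta}$ cancel by stationarity, and we get
\begin{equation}\label{eq:D}
\E D(\bX,\bY)=0\qquad\text{and}\qquad\E D(\bX,\bY)^2=\frac{d^2}{d\theta^2}\log\lambda(\nu^\theta)\Big|_{\theta=0}.
\end{equation}
If $f$ is the indicator of $v$, the first identity says that $\sum_i\P(Y_i=v)=s/N$. Each term of this sum is $O(\nu_v)$. Moreover $\P(Y_s=v)\asymp\nu_v$, as $Y_s$ is the last entry of the stationary state $\bX*\bY$. Thus $\nu_v\asymp1/N$.

\emph{Proof of~\ref{B3}.} This is the usual perturbation argument for an isolated eigenvalue (see~\cite{Kato}), and we check that the constants are uniform. By~\eqref{eq:doeblin}, $L$ steps of the chain contract total variation distance by a factor of $1-c$. Hence there are a constant $0<\eta<1/4$ and a rank one projection $\Pi$ with $\|\Pi\|=O(1)$ and $\|A_\nu^j-\Pi\|=O((1-4\eta)^j)$. The resolvent
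\[
(z\,\Id-A_\nu)^{-1}=\frac{\Pi}{z-1}+\sum_{j\ge0}z^{-j-1}(A_\nu^j-\Pi)
\]
therefore has norm $O(1)$ whenever $|z|\ge1-2\eta$ and $|z-1|\ge\eta$. As $\|A_{\nu'}-A_\nu\|=O(\|\nu'-\nu\|_1)$, a Neumann series shows that the same holds for $A_{\nu'}$ if $\|\nu'-\nu\|_1<c$. Integrating its resolvent around $|z-1|=\eta$ gives a spectral projection $\Pi_{\nu'}$ which is holomorphic in $\nu'$, has norm $O(1)$, and has rank one by continuity. The corresponding eigenvalue $\lambda(\nu')=\tr(A_{\nu'}\Pi_{\nu'})$ is within $\eta$ of $1$, and all the others have modulus less than $1-2\eta$. Integrating $z^j$ times the resolvent around $|z|=1-2\eta$ gives
\[
\|A_{\nu'}^j-\lambda(\nu')^j\Pi_{\nu'}\|=O((1-2\eta)^j).
\]
This proves~\ref{B3}, with $\psi_{\nu'}=\Pi_{\nu'}\one$ and with $\Lambda$ the principal $s$th root of $\lambda$.

\emph{Proof of~\ref{B4}.} The bound on $\Gamma$ follows from~\ref{B2}, \ref{B3} and Fact~\ref{fact}(i). For $f\in\mathbb R^U$, \eqref{eq:D} gives
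\begin{equation}\label{eq:hess}
f^{\top}Sf=\frac{d^2}{d\theta^2}\Lambda(\nu^\theta)\Big|_{\theta=0}=\bar f^{\,2}+\frac1s\E D(\bX,\bY)^2.
\end{equation}
Let $\varepsilon_v$ be the sign of $f_v-\bar f$, and let $m'_v=(1+\frac\gamma8(\varepsilon_v-\bar\varepsilon))/N$. Then $m'$ is a probability vector with $(1-\gamma/4)m\le m'\le2m$, so Lemma~\ref{lem:entropy} applies to it. By~\ref{A1} and~\ref{B2}, the resulting law $\mu$ is at most a constant times the law of our stationary step $\bX\bY$. By~\ref{A2}, \ref{A3} and the Cauchy--Schwarz inequality,
\[
\frac{s\gamma}{8N}\sum_v|f_v-\bar f|=s\sum_v(m'_v-m_v)f_v=\E_\mu D=O\Big(\big(\E D(\bX,\bY)^2\big)^{1/2}\Big).
\]
With~\eqref{eq:hess}, this shows that $f^{\top}Sf\ge c(\|f\|_1/N)^2$. Thus $S$ is positive definite and, as $f^\top Sf\le\|f\|_1\|Sf\|_\infty$, we have $\|f\|_1/N=O(N\|Sf\|_\infty)$. Since $f=NSf-N\Gamma f$, it follows that
\[
\|f\|_\infty\le N\|Sf\|_\infty+O(\|f\|_1/N)=O(N\|Sf\|_\infty),
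\]
as required.

\emph{Uniqueness.} Write $\nu e^f=(\nu_ve^{f_v})_v$. The function $\log\lambda(\nu e^f)$ is convex in $f$, being the limit of the convex functions $\frac1j\log(\one^\top A_{\nu e^f}^j\one)$ (this is Kingman's theorem~\cite{King}). Hence $\Lambda(\nu e^f)-\bar f$ is convex, and its critical points correspond exactly to the balanced weightings. Its Hessian at the critical point $f=0$ is the positive definite matrix $S$, so it has no other critical point.
\end{proof}

From now on, $\psi_U$ denotes $\psi_\nu$ for the balanced weighting $\nu$ of $U$. We next find how $p(U)$ and $\psi_U$ change when a few vertices are deleted.

\begin{lemma}\label{lem:delete}
Let $(U,T)$ be good with $N=|U|$ large, and let $\nu,\Gamma,S$ be as in Lemma~\ref{lem:balanced}. The symmetric matrix $Q=N\,\Id-S^{-1}$ has entries $O(1)$, and satisfies $Q\one=0$ and $QS=N\Gamma$. Moreover, there are functions $g_v:T^\ell\to\mathbb R$, $v\in U$, with $g_v=O(1)$ and $\sum_vg_v=0$, such that the following holds.

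Suppose that $U'\subseteq U$, that $(U',T)$ is good, and that $M=|U\setminus U'|\le N^{1/4}$. Let $\xi$ be the indicator vector of $U\setminus U'$. Then, for each $\bx\in T^\ell$,
\begin{align}
p(U')^{(N-M)/s}&=p(U)^{N/s}\exp\Big(\frac{\xi^\top Q\xi}{2N}+O\Big(\frac{M^3}{N^2}\Big)\Big)\prod_{v\in U\setminus U'}(N\nu_v),\label{eq:delp}\\
\psi_{U'}(\bx)&=\psi_U(\bx)\exp\Big(\frac1N\sum_v\xi_vg_v(\bx)+O\Big(\frac{M^2}{N^2}\Big)\Big).\label{eq:delpsi}
\end{align}
\end{lemma}

\begin{proof}
We have $QS=NS-\Id=N\Gamma$. By~\eqref{eq:euler}, $S\one=\one/N$, so $Q\one=0$.

Both $\Lambda_v(\nu)=1/(N\nu_v)$ and $\psi_\nu(\bx)$ are $\asymp1$. By Fact~\ref{fact}(i), we may shrink the ball in~\ref{B3} by a constant factor so that, on it, each $\Lambda_v$ and each $\psi(\bx)$ differs from its value at $\nu$ by at most half that value. Their logarithms are then holomorphic and $O(1)$.

On this ball, let $G(\nu')=(\nu'_v\Lambda_v(\nu'))_{v\in U}$. Then $\|G\|_1=O(1)$, and $G(\nu)$ is the uniform vector $m$. Also $G'(\nu)^{-1}=\operatorname{diag}(\nu)S^{-1}$, which has $\ell^1$ operator norm $O(1)$ by~\ref{B2}, \ref{B4} and the symmetry of $S$. By Fact~\ref{fact}(ii), $G$ has a holomorphic inverse $m'\mapsto\nu[m']$, defined for $\|m'-m\|_1<c$. Let
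\[
F(m')=\sum_vm'_v\log\Lambda_v(\nu[m']).
\]
This function is holomorphic and $O(1)$. Since $m'_v/\Lambda_v(\nu[m'])=\nu[m']_v$, the terms which come from differentiating the logarithms sum to zero by~\eqref{eq:euler}. Hence, near $m$,
\[
\partial_vF(m')=\log\Lambda_v(\nu[m'])=\log m'_v-\log\nu[m']_v.
\]
Thus $\partial_vF(m)=-\log(N\nu_v)$, and the Hessian of $F$ at $m$ is $N\,\Id-S^{-1}=Q$. Its entries are $O(1)$ by Fact~\ref{fact}(i). Let $-g_v(\bx)$ be the $v$th partial derivative of $\log\psi_{\nu[m']}(\bx)$ at $m$. These too are $O(1)$, and they sum to zero as $\psi_{\nu[m']}$ is homogeneous of degree $0$ in $m'$.

Now take $m'=m-\xi/N$ and $\nu'=\nu[m']$. Then $\nu'$ is real and $\nu'_v=m'_v/\Lambda_v(\nu')$, so $\nu'$ is a weighting of $U'$. By~\ref{B3}, on weightings of $U'$ near $\nu'$, our extensions of $\Lambda$ and $\psi$ agree with the functions defined for $(U',T)$. Therefore $\frac N{N-M}\nu'$ is the balanced weighting of $U'$. By~\ref{B1} and homogeneity,
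\[
p(U)^{N/s}=e^{NF(m)},\qquad p(U')^{(N-M)/s}=e^{NF(m')}\qquad\text{and}\qquad\psi_{U'}=\psi_{\nu[m']}.
\]
As $\|m'-m\|_1=M/N$, Taylor's theorem and Fact~\ref{fact}(i) give~\eqref{eq:delp} and~\eqref{eq:delpsi}.
\end{proof}

\subsection{Extending a path}
For a good pair $(U,T)$ and $\bx\in T^\ell$, our prediction for the number of ways to continue from $\bx$ through all of $U$ is
\[
\widehat Z(U,\bx)=|U|!\;p(U)^{|U|/s}\,\psi_U(\bx).
\]
The next lemma contains the cancellation described in the introduction.

\begin{lemma}\label{lem:step}
Let $U\subseteq T\subseteq V$, where $N=|U|$ is large and $d_U\ge\delta_*+2\gamma/3$ on $T^{k-1}$. Let $\bx\in T^\ell$ and $M=s\lfloor N^{1/4}/s\rfloor$. Let $\mathcal Y$ be the set of $\by\in(U)_M$ for which $\bx\by$ is a walk, and for $\by\in\mathcal Y$ let
\[
q(\by)=\widehat Z(U\setminus\by,\bx*\by)/\widehat Z(U,\bx).
\]
Then the following hold.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
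\item\label{C1} $\sum_{\by\in\mathcal Y}q(\by)=1+O(1/N)$.
\item\label{C2} If $f\in[-1,1]^U$ has sum $0$ and $0\le\theta\le c$, then $\sum_{\by\in\mathcal Y}q(\by)\exp(\theta\sum_if_{y_i})\le\exp(O(1+M\theta^2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each pair $(U\setminus\by,T)$ is good, and we use the notation of Lemma~\ref{lem:delete}. Run the chain~\eqref{eq:chain} from $\bx$ for $M/s$ steps, and let $\bY\in U^M$ be the sequence of vertices it picks. If $\bx\by$ is a walk, then $\P(\bY=\by)=\nu(\by)\psi_U(\bx*\by)/\psi_U(\bx)$. For $\by\in U^M$, let $\xi_v$ be the number of times $v$ occurs in $\by$, and let
\[
\zeta(\by)=\frac{\xi^\top Q\xi}{2N}+\frac1N\sum_v\xi_vg_v(\bx*\by)=O(M^2/N).
\]
Note that $M^4\le N$ and that $N^M(N-M)!/N!=1+\binom M2/N+O(1/N)$. By Lemma~\ref{lem:delete}, each $\by\in\mathcal Y$ therefore satisfies
\begin{equation}\label{eq:q}
q(\by)=\P(\bY=\by)\Big(1+\frac1N\binom M2+\zeta(\by)+O(1/N)\Big).
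\end{equation}

From now on $\xi$ refers to $\bY$. Let $\chi=\sum_v\binom{\xi_v}2$ count the pairs of equal entries of $\bY$, so that $\bY\in\mathcal Y$ exactly when $\chi=0$. By~\ref{B2}, the probabilities~\eqref{eq:chain} are $O(N^{-s})$, so any $j\le4$ entries of $\bY$ take prescribed values with probability $O(N^{-j})$. Hence $\E\chi=O(M^2/N)$ and $\E\binom\chi2=O(M^4/N^2)=O(1/N)$. In particular, $\P(\chi>0)=\E\chi+O(1/N)$. Summing~\eqref{eq:q}, we get
\begin{equation}\label{eq:sumq}
\sum_{\by\in\mathcal Y}q(\by)=1+\frac1N\binom M2-\E\chi+\E\zeta(\bY)+O(1/N).
\end{equation}

To compute these expectations, let $g:T^\ell\to\mathbb R$ be any function with $g=O(1)$. For $\nu'$ in the ball from~\ref{B3}, we have
\begin{equation}\label{eq:gf}
\E\Big[g(\bx*\bY)\prod_v(\nu'_v/\nu_v)^{\xi_v}\Big]=\frac{\big(A_{\nu'}^{M/s}(g\psi_U)\big)(\bx)}{\psi_U(\bx)}=\Lambda(\nu')^Mh(\nu'),
\end{equation}
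where $h$ is holomorphic and $O(1)$. We differentiate at $\nu'=\nu$, using Fact~\ref{fact}(i) for $h$, and recalling that $\Lambda=1$ and $\nu_v\Lambda_v=1/N$ there. Taking $g=g_v$ gives $\E[\xi_vg_v(\bx*\bY)]=\frac MN\E g_v(\bx*\bY)+O(1/N)$. As $\sum_vg_v=0$, it follows that
\begin{equation}\label{eq:lin}
\E\sum_v\xi_vg_v(\bx*\bY)=O(1).
\end{equation}
Next take $g=1$, and let $\beta_v=\nu_v\partial_vh(\nu)=O(1/N)$. Differentiating once gives $\E\xi_v=M/N+\beta_v$, so $\sum_v\beta_v=0$. Differentiating twice gives
\[
\E[\xi_u\xi_v-1_{u=v}\xi_v]=\frac{M(M-1)}{N^2}+M\Gamma_{uv}+\frac MN(\beta_u+\beta_v)+O(N^{-2}).
\]
Summing this over $u=v$, we find that
\begin{equation}\label{eq:chi}
\E\chi=\frac1N\binom M2+\frac M2\tr\Gamma+O(1/N).
\end{equation}
Summing it instead against $Q_{uv}$, and using that $Q$ has bounded entries and zero row and column sums, we find that
\[
\E\,\xi^\top Q\xi=\frac MN\tr Q+M\tr(Q\Gamma)+O(1)=M\tr(QS)+O(1)=MN\tr\Gamma+O(1).
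\]
With~\eqref{eq:lin}, this gives $\E\zeta(\bY)=\frac M2\tr\Gamma+O(1/N)$. Substituting this and~\eqref{eq:chi} into~\eqref{eq:sumq} proves~\ref{C1}.

For~\ref{C2}, let $\nu'=\nu e^{\theta f}$. Then $\|\nu'-\nu\|_1=O(\theta)$, so
\[
\Lambda(\nu')=1+\frac1N\sum_v(e^{\theta f_v}-1)+O(\theta^2)=1+O(\theta^2).
\]
As $q(\by)\le2\,\P(\bY=\by)$ by~\eqref{eq:q}, the result follows from~\eqref{eq:gf} with $g=1$.
\end{proof}

\subsection{Counting Hamilton $\ell$-cycles}
Fix $\ba\in(V)_\ell$, at which our cycles will start and finish. Let $Z(U,\bx)$ be the number of orderings $\bu$ of $U$ for which $\bx\bu\ba$ is a walk. We will compare $Z$ with $\widehat Z$ by iterating Lemma~\ref{lem:step}. For the rare paths along which the codegrees deteriorate, a crude upper bound on $Z$ will be enough. This comes from the following variant of the random ordering entropy argument of Radhakrishnan~\cite{Rad} and Luria~\cite{Lur}, which we prove in the appendix.

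\begin{lemma}\label{lem:blocks}
Let $|U|=JB$, where $B\ge2$, and let $\omega:U^B\to[0,\Omega]$ have mean $\bar\omega$. Cut a uniformly random ordering of $U$ into consecutive blocks $\by_1,\dots,\by_J$ of length $B$. Then
\[
\E\prod_{i\in[J]}\omega(\by_i)\le\prod_{i\in[J]}(\bar\omega+\Omega B^2/i).
\]
\end{lemma}

\begin{lemma}\label{lem:crude}
If $(U,T)$ is good, $N=|U|$ is large and $\bx\in T^\ell$, then $Z(U,\bx)\le e^{O(N/\log N)}\widehat Z(U,\bx)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the balanced weighting of $U$. By~\ref{B1} and~\ref{B2}, it suffices to show that
\begin{equation}\label{eq:crude}
Z(U,\bx)\prod_{v\in U}(N\nu_v)\le e^{O(N/\log N)}N!.
\end{equation}
Let $B=s\lfloor c\log N\rfloor$, with $c$ so small that any product of at most $B$ factors of the form $N\nu_v$ is at most $N^{1/3}$. Let $J=\lfloor N/B\rfloor$. For $\by\in U^B$, let $\omega(\by)=N^B\nu(\by)$ if $\bx'\by$ is a walk for some $\bx'\in T^\ell$, and let $\omega(\by)=0$ otherwise. Choosing the first $\ell s$ entries of $\by$ freely shows that the mean of $\omega$ is at most $\|\nu\|_1^{\ell s}\|A_\nu^{B/s-\ell}\|=O(1)$.

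Take a uniformly random ordering of $U$ and condition on its last $N-JB$ entries. The mean of $\omega$ on $B$-tuples of the other $JB$ vertices is still $O(1)$, as $(N/(JB))^B=O(1)$. If the ordering is counted by $Z(U,\bx)$, then its first $J$ blocks satisfy $\prod_v(N\nu_v)\le N^{1/3}\prod_i\omega(\by_i)$. By Lemma~\ref{lem:blocks}, the left side of~\eqref{eq:crude} is therefore at most
\[
N!\,N^{1/3}\prod_{i\in[J]}\big(O(1)+N^{1/3}B^2/i\big)\le N!\exp\big(O(J+N^{1/3}B^2\log N)\big),
\]
which gives~\eqref{eq:crude}.
\end{proof}

We can now put everything together.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
A \emph{state} is either $(V\setminus\ba,\ba)$, or a pair $(U,\bx)$ with $\bx\in(V)_\ell$ in which $U$, $\bx$ and $\ba$ are pairwise disjoint and $s\mid(|U|+\ell)$. Its \emph{size} is $|U|$. A state of size $N$ is \emph{strong} if
\[
d_U\ge\delta_*+\gamma-20(\log N)^{-1/3}\qquad\text{on }(U\cup\bx\cup\ba)^{k-1}.
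\]
For large $N$, this implies that $(U,U\cup\bx\cup\ba)$ is good. Whenever this pair is good, let $R(U,\bx)=Z(U,\bx)/\widehat Z(U,\bx)$.

\begin{claim}\label{claim}
Let $(U,\bx)$ be a strong state of large size $N$. Then there is a weighted average $\bar R$ of the values of $R$ on strong states with sizes in $[N^{4/5}/2,N^{4/5}]$ such that
\[
\big(1-O(N^{-1/5})\big)\bar R\le R(U,\bx)\le\big(1+O(N^{-1/5})\big)\bar R+O(1/N).
\]
\end{claim}

We first check that the claim implies the theorem. Let $N_0$ be a large constant, and let $n\ge N_0+\ell$. Consider a strong state with size in $[N_0^{4/5}/2,N_0)$. Lemma~\ref{lem:ham}, applied to $H[U\cup\bx\cup\ba]$, gives $1\le Z(U,\bx)\le N_0!$. With~\ref{B1} and~\ref{B2}, this shows that $c_1\le R\le C_1$ on all such states, for some constants $c_1>0$ and $C_1\ge1$. By induction on $N$, every strong state of size $N\ge N_0^{4/5}/2$ then satisfies
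\[
\tfrac12c_1(1+N^{-1/5})\le R(U,\bx)\le2C_1(1-N^{-1/5}).
\]
Indeed, for $N\ge N_0$, the sizes $N'$ in Claim~\ref{claim} have $(N')^{-1/5}\ge N^{-4/25}$, which absorbs the error terms. How large $N_0$ must be for this does not depend on $c_1$ or $C_1$.

The state $(V\setminus\ba,\ba)$ is strong. Using~\ref{B2}, and~\eqref{eq:delp} with $U=T=V$, we conclude that
\[
Z(V\setminus\ba,\ba)\asymp\widehat Z(V\setminus\ba,\ba)\asymp(n-\ell)!\,p_\ell(H)^{n/s}.
\]
Summing over $\ba\in(V)_\ell$, the proportion of orderings of $V$ which give a Hamilton $\ell$-cycle of $H$ is $\asymp p_\ell(H)^{n/s}$. A uniformly random ordering gives a uniformly random Hamilton $\ell$-cycle of $K_n^{(k)}$, so this proportion is $\hc(H)/\hc(K_n^{(k)})$, and the theorem follows.

\medskip
\noindent\emph{Proof of Claim~\ref{claim}.}
Let $T=U\cup\bx\cup\ba$ and $\eta=(\log N)^{-1/3}$. We define random states $(U_i,\bx_i)$ of sizes $N_i$, starting from $(U_0,\bx_0)=(U,\bx)$. If $d_{U_i}(\bz)<d_U(\bz)-\eta$ for some $\bz\in T^{k-1}$, then we stop and \emph{fail}. Otherwise, if $N_i\le N^{4/5}$, then we stop and \emph{succeed}. In the remaining case, Lemma~\ref{lem:step} applies to $U_i$, $T$ and $\bx_i$, giving $M_i$, $\mathcal Y_i$ and $q_i$. We then let $\kappa_i=\sum_{\by\in\mathcal Y_i}q_i(\by)$, choose $\by\in\mathcal Y_i$ with probability $q_i(\by)/\kappa_i$, and set $(U_{i+1},\bx_{i+1})=(U_i\setminus\by,\bx_i*\by)$. Let $i^*$ be the time at which we stop.

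The sizes $N_i$ are deterministic and at least $N^{4/5}/2$, and $N_i-N_{i+1}=M_i\asymp N_i^{1/4}$. Comparing sums with integrals, every time $i$ that we can reach satisfies
\begin{equation}\label{eq:sums}
i=O(N^{3/4}),\qquad\sum_{j<i}\frac1{N_j}=O(N_i^{-1/4})=O(N^{-1/5})\qquad\text{and}\qquad\sum_{j<i}\frac{M_j}{N_{j+1}^2}=O(1/N_i).
\end{equation}
For $i<i^*$ we have $Z(U_i,\bx_i)=\sum_{\by\in\mathcal Y_i}Z(U_i\setminus\by,\bx_i*\by)$. That is, $R(U_i,\bx_i)$ is $\kappa_i$ times the conditional expectation of $R(U_{i+1},\bx_{i+1})$. By~\ref{C1} and~\eqref{eq:sums}, it follows that
\begin{equation}\label{eq:mart}
R(U,\bx)=\E\Big[R(U_{i^*},\bx_{i^*})\prod_{i<i^*}\kappa_i\Big]=\big(1+O(N^{-1/5})\big)\,\E R(U_{i^*},\bx_{i^*}).
\end{equation}

We now bound the probability of failing at time $i$. Fix $\bz\in T^{k-1}$ and write $d_j=d_{U_j}(\bz)$. If $\by$ is chosen at time $j$, then
\[
d_j-d_{j+1}=\frac1{N_{j+1}}\sum_{v\in\by}\big(W(\bz v)-d_j\big),
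\]
and the function $v\mapsto W(\bz v)-d_j$ has sum $0$ on $U_j$. Let $\alpha=c'\eta N_i$, for a small constant $c'>0$. Applying~\ref{C2} with $\theta=\alpha/N_{j+1}$ for $j=i-1,\dots,0$ in turn, and using~\ref{C1} and~\eqref{eq:sums}, we get
\[
\E\big[1_{i^*\ge i}\,e^{\alpha(d_0-d_i)}\big]\le\exp\big(O(N^{3/4}+\alpha^2/N_i)\big).
\]
Note that $\eta^2N_i$ is much larger than $N^{3/4}$. By Markov's inequality and a union bound over the at most $(N+2\ell)^{k-1}$ choices of $\bz$, we thus fail at time $i$ with probability at most
\[
\exp(-c\eta^2N_i)=\exp\big(-cN_i/(\log N)^{2/3}\big).
\]

If we fail at time $i$, then we had not failed at time $i-1$, so $(U_i,T)$ is still good. Lemma~\ref{lem:crude} then gives $R(U_i,\bx_i)\le\exp(O(N_i/\log N))$. Summing over $i$, we see that failure has probability $O(1/N)$, and contributes between $0$ and $O(1/N)$ to $\E R(U_{i^*},\bx_{i^*})$.

If we succeed, then the final state has size in $[N^{4/5}/2,N^{4/5}]$. It is strong, as $21\eta\le20(5/4)^{1/3}\eta\le20(\log N_{i^*})^{-1/3}$. The claim now follows from~\eqref{eq:mart}, with $\bar R$ the expectation of $R(U_{i^*},\bx_{i^*})$ conditioned on success.
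\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:blocks}}
Let $\Sigma=\E\prod_i\omega(\by_i)$, which we may assume is positive. Let $q$ be the law on orderings of $U$ given by
\[
q(\by_1,\dots,\by_J)=\frac{\prod_i\omega(\by_i)}{(JB)!\,\Sigma}.
\]
Given an ordering, let $U_i=\by_1\cup\dots\cup\by_i$, and let $\omega_i$ be the mean of $\omega$ on $(U_i)_B$. Suppose that we choose $\by_J,\dots,\by_1$ in turn, each among the tuples of distinct unused elements with probability proportional to $\omega$, and give up if all these weights vanish. This produces any given ordering in the support of $q$ with probability
\[
\frac{\prod_i\omega(\by_i)}{(JB)!\prod_i\omega_i}.
\]
These probabilities sum to at most $1$, so $\E_q[\Sigma/\prod_i\omega_i]\le1$. Applying Jensen's inequality twice gives
\[
\log\Sigma\le\sum_i\E_q\log\omega_i\le\sum_i\log\E_q\omega_i.
\]

It remains to show that $\E_q\omega_i\le\bar\omega+\Omega B^2/i$. This is trivial for $i<B$, so let $i\ge B$. Condition on the set of blocks $\{\by_1,\dots,\by_J\}$. As $q$ is invariant under permuting the blocks, $U_i$ is now the union of a uniformly random set of $i$ of them. Let $\by$ be uniform in $(U_i)_B$, and let $\by'$ be uniform in $U^B$. Each of $\by$ and $\by'$ has two entries in the same block with probability at most $\binom B2/i$. Conditioned on this not happening, each is uniform on the tuples whose entries lie in distinct blocks. Their laws are therefore within total variation distance $B^2/i$, and so $\E\omega(\by)\le\bar\omega+\Omega B^2/i$. Since $\E\omega(\by)$ is the conditional expectation of $\omega_i$, this completes the proof.\qed

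\end{document}
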